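# Fullness of the disoriented skein functor beyond generic $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salmasian, Savage and Shen proved that, over $\mathbb C(q)$, the disoriented skein category maps fully to the tensor modules of the iquantum supergroup of type $(\mathfrak{gl}(m|2n),\mathfrak{osp}(m|2n))$. We prove fullness for all $m,n$ over every commutative ring in which the quantum integers are invertible. Over a field, this condition is also necessary for fullness to hold for all $m,n$. For $mn=0$ we prove fullness over every commutative ring and for every $q$. In both situations we give one explicit generator of the kernel. For $\mathfrak{osp}(1|2n)$ we settle the question over all fields, roots of unity included: the functor is full if and only if $[3][5]\cdots[2n+1]\ne0$.

## 1. Introduction

Let $\mathcal{DS}=\mathcal{DS}(q,q^{m-2n})$ be the disoriented skein category of [SSS1]. It is a module category over the HOMFLYPT skein category, and its objects are finite sequences of $\uparrow,\downarrow$. The incarnation functor $R$ sends an object $X$ to the corresponding tensor product $V^X$ of the natural module and its dual, restricted to the coideal subalgebra $\mathrm U^\imath_\sigma$.

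### Previous results

- The main theorem [SSS1, Thm. 8.1] states that $R$ is full over $\mathbb C(q)$. It is deduced by Nakayama's lemma at $q=1$ from the first fundamental theorem for $\mathrm{OSp}(m|2n)$ [LZ]. That method does not determine which specializations of $q$ are allowed. For earlier dualities with $mn=0$, see [CS].
- The sequel [SSS2] classifies the submodules of $\mathcal{DS}$ and shows that the kernel of this functor is generated by one idempotent.
- At $q=1$ and $mn=0$, the characteristic-free fundamental theorems are due to De Concini and Procesi [DP]. For non-super quantum symmetric pairs, Bao and Song [BS] construct integral bases of coinvariants. Their results give the rank in Theorem A(a) below.
- For $\mathrm{OSp}(m|2n)$ over $\mathbb C$, the range of injectivity is determined in [Z]. In characteristic $p$, Coulembier [C, Thm. 6.1.2] proves the first fundamental theorem in degree $2r$ when $p>r$ and $\min(m,n)\ge r$.
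- For $\mathrm{GL}(m|n)$ in characteristic $p>2$, Coulembier, Etingof, Kleshchev and Ostrik [CEKO] show that the first fundamental theorem can hold in all degrees only if $mn=0$ or $p>m+n$. They prove it for $\mathrm{GL}(1|1)$ and leave sufficiency open in general.

### New results

Put $\mathcal A=\mathbb Z[q^{\pm1}]$ and $[a]=(q^a-q^{-a})/(q-q^{-1})$. Put $[a]!!=[a][a-2]\cdots$, using positive arguments only, so that $[a]!!=1$ for $a\le0$. Let $k\neq0$ be a commutative $\mathcal A$-algebra. The functor $R$ is defined over $\mathcal A$ and specializes to a functor $R_k$ on $\mathcal{DS}_k$.

At roots of unity one must use divided powers. We write $\operatorname{Hom}_{\mathbf U}$ for the $k$-linear maps commuting with an integral form $\mathbf U$, in the sense of §2. The theorems hold for every such form.

A partition $\lambda$ is *even* if all its parts are even, and is a *hook* if $\lambda_{m+1}\le 2n$. Let $\mathcal S_d$ be the set of standard tableaux with $d$ boxes whose shape is an even hook.

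**Theorem A (fullness).** Let $X,Y$ be objects of total length $d$. Assume one of the following:

- (a) $mn=0$, with no condition on $k$ or $q$;
- (b) $m=1$, and $[2n+1]!!$ is invertible in $k$;
- (c) $[d]!$ is invertible in $k$.

Then $R_k:\mathcal{DS}_k(X,Y)\to\operatorname{Hom}_{\mathbf U}(V_k^X,V_k^Y)$ is surjective, and its target is free of rank $|\mathcal S_d|$. For even $d$, it is injective if and only if $d<2(m+1)(n+1)$.

**Theorem B (kernel).** As a submodule of $\mathcal{DS}_k$, the kernel of $R_k$ is generated by:

- (a) the antisymmetrizer $y_{m+1}$, if $n=0$;
- (b) the Pfaffian $\pi_{n+1}$, if $m=0$;
- (c) the element $c_{(m+1)(n+1)}z_\rho$, if every $[a]$ with $a\ge1$ is invertible in $k$.

Here $c_r$ consists of $r$ adjacent caps, and $z_\rho$ is the central Hecke idempotent of the rectangle $\rho=((2n+2)^{m+1})$. The elements $y_r$ and $\pi_r$ are defined in §4.

**Theorem C (sharpness).** Let $k$ be a field in which $[e]=0$, with $e\geq2$ minimal. Then $R_k$ is not full in each of the following cases:

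- (i) $n\ge1$ and $m\ge2e-2$;
- (ii) $m\geq 2$ and $(m-1)n>(e-2)m$;
- (iii) $m\ge1$, $e$ is odd, and $e\le2n+1$.

Consequently, over a field, $R_k$ is full for all $(m,n)$ if and only if $[a]\ne0$ for all $a\ge1$. For $m=1$, it is full if and only if $[3][5]\cdots[2n+1]\ne0$.

Away from roots of unity no divided powers are needed.

**Corollary D.** Let $k$ be a field of characteristic $\neq2$, and let $q\in k^\times$ not be a root of unity. Every map $V_k^X\to V_k^Y$ commuting with the specialized generators of $\mathrm U^\imath_\sigma$ lies in the image of $R_k$.

The case $k=\mathbb C(q)$ is [SSS1, Thm. 8.1]. Our proofs use neither that theorem nor [LZ]. By the equivalence [SSS1, Thm. 4.5], all statements transfer to the iquantum Brauer category. At roots of unity with $m\ge2$ and $n\ge1$, we do not decide the cases outside Theorems A(c) and C.

Several ideas are borrowed. Section 3 is an integral super version of the Cartan–Helgason argument (compare [Le]), combined with odd reflections. Section 5 follows the standard monomial idea of [DP]. Cases (i) and (ii) of Theorem C adapt an argument of [CEKO].

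## 2. Setting

We write $\doteq$ for equality up to a factor $\pm q^j$.

### Tensor space

We follow the conventions of [SSS1]. The module $V=V^+$ has basis $v_i=v_i^+$, indexed by the *letters* $1-2n\le i\le m$. Its dual $V^-$ has basis $v_i^-$. Letters $i\le0$ are *fermionic* ($p(i)=1$), and letters $i>0$ are *bosonic* ($p(i)=0$). The involution $i\mapsto i^*$ fixes the bosonic letters and swaps $2j-1$ with $2j$ for $j\le0$.

For a word $w$, let $v_w$ be the corresponding basis tensor. The *content* $\gamma$ of $w$ records the multiplicity $\gamma_i$ of each letter. The *height* of $w$ is the sum of its letters.

The generators $E_i,F_i,K_i^{\pm1}$ of $U_q(\mathfrak{gl}(m|2n))$ are indexed by $1-2n\le i<m$, and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
The operator $F_i$ changes a letter $i$ to $i+1$, so it raises height by one. The operator $E_i$ does the reverse. We have $E_iF_j=F_jE_i$ for $i\ne j$. On content $\gamma$,
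$$E_iF_i-F_iE_i=[\gamma_i-\gamma_{i+1}]\quad(i\ne0),\qquad E_0F_0+F_0E_0=[\gamma_0+\gamma_1].$$
We write $F_i^{(a)}=F_i^a/[a]!$, allowing only $a\le1$ when $i=0$.

The nodes $-1,-3,\dots,1-2n$ are *black*, and the others are *white*. The right coideal subalgebra $\mathrm U^\imath$ is generated over $\mathbb Q(q)$ by $E_j,F_j,K_j^{\pm1}$ for black $j$, and by $B_i=F_i+\varsigma_iG_iK_i^{-1}$ for white $i$. With $[x,y]_q=xy-qyx$,
$$G_i=E_i\ \ (i>0),\qquad G_0=[E_{-1},E_0]_q,\qquad G_i=[E_{i+1},[E_{i-1},E_i]_q]_q\ \ (i<0).$$
As in [SSS1, §8], we take $\varsigma_i=q^{-1}$ for $i>0$ and $\varsigma_i=-q^{-1}$ for $i\le0$. If $m>0$, the extra generator $\sigma$ of $\mathrm U^\imath_\sigma$ acts by $(-1)^{\gamma_m}$.

### Facts used from [SSS1]

1. (Thm. 6.4.) $R$ is a strict module functor to $\mathrm U^\imath_\sigma$-modules. The generating morphisms have matrices over $\mathcal A$. The upward crossing and the toggled cap $c_1:\uparrow\uparrow\to\mathbb 1$ are sent to
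$$T(v_i\otimes v_j)=(-1)^{p(i)p(j)}q^{\delta_{ij}(1-2p(i))}v_j\otimes v_i+\delta_{i<j}(q-q^{-1})v_i\otimes v_j,$$
$$\beta(v_i\otimes v_j)=\delta_{j,i^*}(-1)^iq^{m+2n-|j-1|}.$$
2. (Thm. 7.1.) $M_d:=\mathcal{DS}_{\mathcal A}(\uparrow^d,\mathbb 1)$ is free of rank $(d-1)!!$ for even $d$, and is zero for odd $d$.
3. (§4.4.) Objects of the same length are isomorphic.

### Integral forms

Give $v_i^\pm$ the *$\imath$-weight* $\pm\epsilon_i$ in $\bigoplus_i\mathbb Z\epsilon_i/\langle\epsilon_i+\epsilon_{i^*}\rangle$. The $\imath$-weight determines the parity. The generators of $\mathrm U^\imath$ are homogeneous for it, and diagrams preserve it. A word is *balanced* if it has $\imath$-weight zero. This means that $\gamma_i=\gamma_{i^*}$ for $i\le 0$ and that $\gamma_i$ is even for $i>0$.

Let $1_\zeta$ be the projection onto $\imath$-weight $\zeta$. Let $\dot{\mathrm U}^\imath$ be the $\mathbb Q(q)$-span of the operators $x1_\zeta$, for $x\in\mathrm U^\imath$, on $\bigoplus_XV^X_{\mathbb Q(q)}$. Define the *entries* $u_{ab}^\pm$ of an operator $u$ by
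$$u(y\otimes v_b^\pm)=\sum_a u^\pm_{ab}(y)\otimes v_a^\pm .$$
By the coideal property, the entries of an element of $\dot{\mathrm U}^\imath$ lie in $\dot{\mathrm U}^\imath$.

An *integral form* is a subring $\mathbf U\subseteq\dot{\mathrm U}^\imath$ with the following properties.

- **(I1)** It preserves all the lattices $V^X_{\mathcal A}$.
- **(I2)** It is closed under taking entries.
- **(I3)** It contains every $1_\zeta$. For all $i,a,\zeta$, it contains an element of the form $\bigl(F_i^{(a)}+\text{terms raising height by less than }a\bigr)1_\zeta$.

**Lemma 1.** The set of all lattice-preserving elements of $\dot{\mathrm U}^\imath$ is an integral form.

*Proof.* Properties (I1) and (I2) are immediate. For (I3) we use $\imath$divided powers, as in [BW]. Take $F_i^{(a)}$ for black $i$, and $B_0$ for $i=0$.

Let $i>0$. By [BeW], for each parity there is a monic polynomial $P$ of degree $a$ such that $P(B_i)/[a]!$ acts through Lusztig's integral form on the $\mathfrak{sl}_2$-weight spaces of that parity. The parity is determined by $\zeta$, so this element works.

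Let $i<0$ be white. Put $F=F_i$, $N=B_i-F$ and $Z=(1-q^2)E_{i-1}E_{i+1}\in\mathrm U^\imath$. The commutation relations give $FN-q^2NF=Z$. The Serre relations give $E_{i\pm1}G_i=q^{-1}G_iE_{i\pm1}$, so $Z$ commutes with $N$. It also commutes with $F$. Hence
$$FN^{(j)}=q^{2j}N^{(j)}F+q^{j-1}ZN^{(j-1)}.$$
It follows that $b_a=\sum_{j=0}^aq^{j(a-j)}N^{(j)}F^{(a-j)}$ satisfies
$$B_ib_a=[a+1]b_{a+1}+q^{a-1}Zb_{a-1}.$$
Thus $b_a\in\mathrm U^\imath$ by induction. Finally, $N^{(j)}\doteq G_i^{(j)}K_i^{-j}$, and $G_i$ is the image of $E_i$ under two of Lusztig's braid automorphisms, which preserve his integral form [Lu]. So $b_a$ preserves the lattices. ∎

For $mn=0$, the Bao–Wang form [BW] for the root datum of $\mathrm{GL}$ is also an integral form. It consists of the elements that lie in Lusztig's modified integral form after multiplication by any weight idempotent. It contains the elements just constructed, and it satisfies (I2) because Lusztig's coproduct is integral.

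### Reduction to functionals

Put $\operatorname{Inv}_d=\operatorname{Hom}_{\mathbf U}(V_k^{\otimes d},k)$ and $M_{d,k}=k\otimes M_d$. Choose an isomorphism $\eta:\uparrow^d\to X\otimes Y^*$ in $\mathcal{DS}_{\mathcal A}$. The formulas
$$f\mapsto \mathrm{ev}_Y\circ(f\otimes1_{Y^*})\circ\eta,\qquad g\mapsto(g\eta^{-1}\otimes1_Y)\circ(1_X\otimes\mathrm{coev}_Y)\tag{1}$$
give inverse bijections between $\mathcal{DS}_k(X,Y)$ and $M_{d,k}$. They preserve every submodule of $\mathcal{DS}_k$.

By (I2), if $f$ commutes with $\mathbf U$, then so does $f\otimes1$. Hence (1) also identifies $\operatorname{Hom}_{\mathbf U}(V_k^X,V_k^Y)$ with $\operatorname{Inv}_d$, compatibly with $R_k$. It therefore suffices to study $R_k:M_{d,k}\to\operatorname{Inv}_d$.

## 3. Invariants are determined by standard words

Given a hook $\lambda$, fill the box in row $a$ and column $b$ with the letter $b-2n$ if $b\le2n$, and with the letter $a$ otherwise. Let $\gamma(\lambda)$ be the content of this filling. The map $\lambda\mapsto\gamma(\lambda)$ is a bijection onto the *admissible* contents, namely those with
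$$\gamma_{1-2n}\ge\dots\ge\gamma_0,\qquad\gamma_1\ge\dots\ge\gamma_m,\qquad\text{and, if }n>0,\quad\gamma_j=0\text{ for }j>\gamma_0 .$$
The content $\gamma(\lambda)$ is balanced exactly when $\lambda$ is even.

Reading the filling in the order prescribed by a standard tableau $t$ gives a *standard word* $w(t)$. A word is standard exactly when all its prefixes have admissible content.

Put $C_d=V_k^{\otimes d}/\sum_{i}\sum_{a\ge1}F_i^{(a)}V_k^{\otimes d}$, and let $C_\gamma$ be its component of content $\gamma$.

**Proposition 2.** Suppose that $m\le1$, or $n=0$, or $[d]!$ is invertible in $k$. Then $C_d$ is spanned by the standard words.

*Proof.* We use induction on $d$. For a basis tensor $y$, the coproduct shows that $F_i^{(a)}y\otimes v_j$ is congruent in $C_d$ to a multiple of $F_i^{(a-1)}y\otimes F_iv_j$. Here $F_iv_j$ is $0$ or $v_{j+1}$. Descending induction on $j$ now shows that $C_d$ is spanned by words $wj$ with $w$ standard.

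Suppose that such a word $wj$ is not standard, and let $\gamma$ be its content. We show that $C_\gamma=0$. There are two cases.

*Case 1: $j\neq1$ and $\gamma_j=\gamma_{j-1}+1$.* Then $\gamma$ has weight $-1$ for the $\mathfrak{sl}_2$ at node $j-1$. On this weight space we have
$$\sum_{a\ge0}(-1)^aF_{j-1}^{(a)}E_{j-1}^{(a)}=0 .$$
It suffices to check this over $\mathbb Q(q)$. In the simple module of highest weight $2s-1$, the sum acts by
$$\sum_a(-1)^a{s\brack a}{s-1+a\brack a}=\sum_a{s\brack s-a}{-s\brack a},$$
which is zero by the $q$-Vandermonde identity. The term $a=0$ is the identity operator, so $C_\gamma=0$.

*Case 2: $n>0$, $j=\gamma_0+1$ and $\gamma_j=1$.* Define
$$P_1=E_0,\quad Q_1=F_0,\qquad P_{l+1}=P_lE_l-q^{-1}E_lP_l,\qquad Q_{l+1}=F_lQ_l-qQ_lF_l .$$
On contents, $P_l$ replaces an $l$ by a $0$, and $Q_l$ does the reverse. Also $P_l$ commutes with $F_i$ for $i\ge l$, and $Q_l$ commutes with $E_l$. We claim that on any content $\delta$,
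$$P_lQ_l+Q_lP_l=[\delta_0+\delta_l].\tag{2}$$
This holds for $l=1$. For the inductive step, drop the index $l$ and put $s=\delta_0+\delta_l$ and $t=\delta_l-\delta_{l+1}$. Expanding $P_{l+1}Q_{l+1}+Q_{l+1}P_{l+1}$ gives
$$[s+1]FE+[s-1]EF+[t+1]PQ-[t-1]QP-[2]\bigl([s]FE+[t]PQ\bigr).$$
This equals $[s-1][t]-[t-1][s]=[s-t]$, which proves (2).

Let $g_0:V_k^{\otimes d}\to C_\gamma$ be the projection, and put $g_l=g_0P_1\cdots P_l$. Then $g_lF_i=0$ for $i\ge l$, and $g_0Q_1=0$. If $g_{l-1}Q_l=0$, then (2) gives
$$g_lQ_l=[\gamma_0-l+1+\gamma_l]\,g_{l-1}.$$
It follows that $g_lQ_{l+1}=-q\,g_lQ_lF_l=0$. So the displayed formula holds for all $l\le j$.

Now $g_j=0$, because $j>\gamma_0$. Therefore
$$\prod_{l=1}^j[\gamma_0-l+1+\gamma_l]\;g_0=0 .$$
All the arguments lie between $1$ and $d$. If $m=1$, the product is just $[1]$. So the product is a unit, and $C_\gamma=0$. ∎

For a nonzero functional $f$, let $f_{\min}$ be its component of smallest height.

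**Proposition 3.** If $0\ne f\in\operatorname{Inv}_d$, then $f_{\min}$ factors through $C_d$. Under the hypothesis of Proposition 2, the map
$$\varepsilon_d:\operatorname{Inv}_d\to k^{\mathcal S_d},\qquad f\mapsto\bigl(f(v_{w(t)})\bigr)_t$$
is injective.

*Proof.* Let $h$ be the height of $f_{\min}$. Let $w$ have height $h-a$ with $a\geq1$, and let $u$ be the element of (I3) for $i$, $a$ and the $\imath$-weight of $w$. By invariance, $f(uv_w)$ is a multiple of $f(v_w)=0$. By minimality of $h$, we have $f(uv_w)=f_{\min}(F_i^{(a)}v_w)$. This proves the first claim.

By Proposition 2, $f$ is then nonzero on some standard word. Invariance under the $1_\zeta$ forces this word to be balanced, so its shape is even. ∎

**What remains for Theorem A.** It suffices to prove:
$$\varepsilon_dR_k:M_{d,k}\to k^{\mathcal S_d}\ \text{ is surjective.}\tag{$*$}$$
Indeed, $\varepsilon_d$ is then bijective and $R_k$ is surjective. By Robinson–Schensted, for even $d$ there are $(d-1)!!$ standard tableaux of even shape. All even partitions of $d$ are hooks exactly when $d<2(m+1)(n+1)$. This gives the injectivity criterion.

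Statement $(*)$ concerns a map of finite free modules, so it can be checked over the residue fields of $k$. It is vacuous for odd $d$.

## 4. Caps, minors and Pfaffians

Let $H_d$ be the Hecke algebra, with $(T_j-q)(T_j+q^{-1})=0$. It acts on $M_d$ and on functionals from the right. Put
$$x_d=\sum_{\tau\in S_d}q^{\ell(\tau)}T_\tau,\qquad y_d=\sum_{\tau\in S_d}(-q)^{-\ell(\tau)}T_\tau .$$
For $f\in M_d$ and $g\in M_{d'}$, put $f\cdot g=g\circ(f\otimes1)$. Then $R(f\cdot g)=R(f)\otimes R(g)$. Let $c_r$ be the $r$-th power of $c_1$. We have $(c_rh)\cdot(c_sh')=c_{r+s}(h\otimes h')$.

We call the pair $(m,n)$ an *alphabet*. Restricting to a smaller alphabet preserves $T$, and preserves $\beta$ up to a power of $q$.

**Lemma 4.** We have $M_{2r}=c_rH_{2r}$, and the annihilator of $c_r$ is independent of $(m,n)$. If $\gamma$ consists of $r$ distinct pairs $i,i^*$, then restricting $R(f)$ to content $\gamma$ defines an injective map on $M_{2r}$.

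*Proof.* The category depends only on $m-2n$, so we may assume $m+n\ge r$. Fix such a content $\gamma$.

For each perfect matching $D$ of $\{1,\dots,2r\}$, choose a word $w_D$ that places the $r$ pairs on the arcs of $D$. Choose a shortest permutation $\tau_D$ taking $D$ to $\{\{1,2\},\{3,4\},\dots\}$.

The vector $T_\tau v_w$ is a unit multiple of $v_{\tau w}$, plus a combination of vectors $v_{\tau'w}$ with $\ell(\tau')<\ell(\tau)$. So the matrix $\bigl(\beta^{\otimes r}(T_{\tau_D}v_{w_{D'}})\bigr)$ is triangular with units on the diagonal.

Evaluation at the $w_D$ is therefore a surjection between free modules of rank $(2r-1)!!$, and hence an isomorphism. This proves injectivity and shows that the $c_rT_{\tau_D}$ form a basis. The annihilator of $c_r$ is that of $\beta^{\otimes r}$ restricted to content $\gamma$, and this does not change when the alphabet is enlarged. ∎

We may thus identify the modules $M_d$, with their products, for all alphabets. They satisfy
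$$c_rT_{2i-1}=qc_r,\qquad c_rT_{2i}T_{2i-1}=c_rT_{2i}T_{2i+1}.\tag{3}$$
The first relation follows from $\beta T=q\beta$. For the second, it suffices to take $r=2$ and evaluate on the words $1122$, $1212$, $1221$, $2112$, $2121$, $2211$. Up to a common unit, both sides take the values $q^2-1$, $q-q^{-1}$, $1$, $1$, $0$, $0$.

We also use the following consequence of the formula for $T$. Suppose an $\mathcal A$-valued functional satisfies $fT_j=qf$ for all $j$ within a block of positions. Then permuting the letters of that block changes the value of $f$ by a unit, and $f$ vanishes if a fermionic letter is repeated in the block. If instead $fT_j=-q^{-1}f$, the same holds with "bosonic" in place of "fermionic".

### Minors

Put $\kappa_1=c_1$ and $\kappa_r=(c_1\cdot\kappa_{r-1})T_2T_3\cdots T_r$. Define $\theta_r=\kappa_r(y_r\otimes1)\in M_{2r}$.

**Lemma 5.** We have $\theta_rT_j=-q^{-1}\theta_r$ for all $j\ne r$. If $m\geq r$, then $R(\theta_r)(v_{1\cdots r}\otimes v_{1\cdots r})\doteq1$.

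*Proof.* We have $\kappa_r=c_rT_\tau$, where $\tau(i)=2i-1$ and $\tau(r+i)=2i$. For $i<r$, write $T_\tau=T_{2i}T_{\tau'}$. The permutation $\tau'$ sends $i,i+1,r+i,r+i+1$ to $2i-1,2i,2i+1,2i+2$. Hence
$$T_{\tau'}T_i=T_{2i-1}T_{\tau'},\qquad T_{\tau'}T_{r+i}=T_{2i+1}T_{\tau'}.$$
By (3), $\kappa_rT_i=\kappa_rT_{r+i}$. This gives the first claim.

For $a\ge b$ we have $T(v_a\otimes v_b)\doteq v_b\otimes v_a$. Let $w$ be a rearrangement of $1\cdots r$. The recursion then shows that $R(\kappa_r)(v_w\otimes v_{1\cdots r})$ is a unit if $w=1\cdots r$, and is zero otherwise. Every such $v_w$ has unit coefficient in $y_rv_{r\cdots1}$. So $R(\theta_r)(v_{r\cdots1}\otimes v_{1\cdots r})\doteq1$, and we may reorder the first block. ∎

### Pfaffians

Put $\pi_1=c_1$ and $\pi_r=(\pi_{r-1}\cdot c_1)x'_r$, where
$$x'_r=1+qT_{2r-2}+q^2T_{2r-2}T_{2r-3}+\dots+q^{2r-2}T_{2r-2}\cdots T_1 .$$

**Lemma 6.** We have $\pi_rT_j=q\pi_r$ for all $j$. If $w$ is balanced, has content $\gamma$, and has no repeated fermionic letter, then
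$$R(\pi_r)(v_w)\doteq\prod_{i>0}[\gamma_i-1]!!\,.$$
On all other words, $R(\pi_r)$ vanishes.

*Proof.* By (3) and descending induction on $j$,
$$c_rT_jT_{j+1}\cdots T_{2r-1}x_{2r-1}=q^{2r-j}c_rx_{2r-1}.$$
Summing over coset representatives gives $c_rx_{2r}\doteq[2r]c_rx_{2r-1}$. Since $x_{2r-1}=x_{2r-2}x'_r$, induction gives $c_rx_{2r}\doteq[2r]!!\,\pi_r$. This proves the first claim and the vanishing statement.

For the value, we may take $w$ weakly decreasing. Then
$$x_{2r}v_w\doteq\prod_{i>0}[\gamma_i]!\ \sum_{w'}\pm q^{\operatorname{asc}(w')}v_{w'} .$$
Here $w'$ runs over the rearrangements of $w$, and $\operatorname{asc}(w')$ counts the pairs $a<b$ with $w'_a<w'_b$. Each such pair of fermionic letters contributes a sign.

Only concatenations of two-letter blocks $ii^*$ survive $\beta^{\otimes r}$. Changing a fermionic block from decreasing to increasing multiplies its term by $q^2$. Changing two adjacent distinct blocks from decreasing to increasing order multiplies it by $q^4$.

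Put $W_a=\sum_{\tau\in S_a}q^{4\ell(\tau)}\doteq[2a]!!/[2]^a$. If there are $b$ fermionic pairs, we obtain
$$\beta^{\otimes r}(x_{2r}v_w)\doteq[2]^b\,W_r\prod_{i>0}\frac{[\gamma_i]!}{W_{\gamma_i/2}}\doteq[2r]!!\prod_{i>0}[\gamma_i-1]!!\,.\qquad∎$$

## 5. Leading words and the case $mn=0$

Compare words first by height and then by number of inversions. A functional has *leading word* $w$ if its value on $w$ is a unit and every other word in its support is strictly larger.

**Lemma 7.** Assume $n=0$ and let $t_0$ be the column-reading tableau of a hook $\lambda$, or assume $m\le1$ and let $t_0$ be the row-reading tableau. If $f$ has leading word $w(t_0)$, then for each standard tableau $t$ of shape $\lambda$ there is $h_t\in H_d$ such that $fh_t$ has leading word $w(t)$. The element $h_t$ depends only on $t$ and $t_0$.

*Proof.* Suppose $g$ has leading word $w$ and $w_j>w_{j+1}$. For any word $u$, the value $(gT_j)(v_u)$ is a unit times $g(v_{s_ju})$, plus a multiple of $g(v_u)$. The transposition $s_j$ changes the number of inversions by at most one. Hence $gT_j$ has leading word $s_jw$.

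Now let $t\ne t_0$. In the column case, some entry $j$ lies in a later column than $j+1$, and hence in an earlier row. In the row case, some $j$ lies in a later row than $j+1$, and hence in an earlier column. That column has index at most $2n$, because $m\le1$.

In both cases $w(t)_j<w(t)_{j+1}$. The tableau $s_jt$ is standard, and its word has one more inversion. So we can define $h_t=h_{s_jt}T_j$ recursively, starting from $h_{t_0}=1$. ∎

Suppose that for every even hook $\lambda\vdash d$, some element of $R_k(M_{d,k})$ has leading word $w(t_0)$. Then Lemma 7 gives a triangular evaluation matrix with unit diagonal, and $(*)$ follows.

**Proof of Theorem A(a).** Let $\lambda$ be even.

- For $n=0$, let its column heights be $h_1,h_1,h_2,h_2,\dots$, and put $p_\lambda=\theta_{h_1}\cdot\theta_{h_2}\cdots$.
- For $m=0$, put $p_\lambda=\pi_{\lambda_1/2}\cdot\pi_{\lambda_2/2}\cdots$.

Divide the positions into blocks according to the columns in the first case, and the rows in the second.

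Suppose $\lambda$ is a hook. Every word in the support of $R(p_\lambda)$ has distinct letters within each block. Its height is smallest exactly when each block uses the smallest letters. Among those words, $w(t_0)$ is the unique one with fewest inversions, since each of its blocks is increasing. Its value is a unit by Lemmas 5 and 6. So $w(t_0)$ is the leading word, and $(*)$ holds. ∎

**Proof of Theorem B(a),(b).** Apply the preceding proof to the alphabet $(d,0)$, respectively $(0,d)$. Comparing ranks shows that the elements $p_\lambda h_t$, for all standard tableaux $t$ of even shape $\lambda\vdash d$, form an $\mathcal A$-basis of $M_d$.

Return to the given alphabet. The basis elements of hook shape have linearly independent images over $k$. The others map to zero, because their first block is longer than the alphabet. So these others span the kernel.

Their first factor is $\theta_h$ with $h>m$, respectively $\pi_h$ with $h>n$. By definition, this factor lies in the submodule generated by $y_{m+1}$, respectively $\pi_{n+1}$. Both generators are killed by $R$. Now apply (1). ∎

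## 6. The semisimple case

Let $k$ be a field with $[d]!\ne0$. Then $H_d$ is split semisimple. Its simple modules $S^\lambda$ obey the usual Pieri rules, where $T_j$ acts on $S^{(d)}$ by $q$ (see [Ma]). We use the same notation for the dual right modules.

**Lemma 8.** For every hook $\lambda\vdash d$, we have $C_{\gamma(\lambda)}\cong S^\lambda$.

*Proof.* Each content space of $V_k^{\otimes d}$ is induced from a one-dimensional module of a parabolic subalgebra. This module is of sign type for fermionic letters and of trivial type for bosonic letters.

By the Pieri rules, the multiplicity of $S^\lambda$ in the content space counts certain fillings of $\lambda$ with that content, as in [BR]. These fillings increase weakly along rows and columns, with no fermionic letter repeated in a row and no bosonic letter repeated in a column.

The filling of §3 is one of them, and it is the smallest in every box. So $S^\lambda$ occurs in content $\gamma(\lambda)$ and in no content of smaller height. The $F_i^{(a)}$ are $H_d$-linear, so $S^\lambda$ survives in $C_{\gamma(\lambda)}$. Finally, Proposition 2 gives $\dim C_{\gamma(\lambda)}\le\dim S^\lambda$. ∎

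Together with Propositions 2 and 3, this gives the following principle.

> **(P)** Let $0\neq f\in\operatorname{Inv}_d$, and suppose $f_{\min}$ is nonzero on content $\gamma$. Then $\gamma=\gamma(\lambda)$ for a hook $\lambda$, and $S^\lambda$ occurs in $fH_d$.

Apply (P) to $R_k(p_\lambda)$. It shows that when $mn=0$, every $S^\lambda$ with $\lambda$ an even hook occurs in $R_k(M_{d,k})$. Taking the alphabet $(d,0)$ and counting dimensions gives
$$M_{d,k}=\bigoplus_{\lambda\vdash d\text{ even}}M^\lambda,\qquad M^\lambda\cong S^\lambda .$$
Say that an even partition $\lambda$ *survives* for an alphabet if $R_k(M^\lambda)\ne0$. By (P), a surviving $\lambda$ is a hook, and for $0\ne f\in M^\lambda$ the functional $R_k(f)_{\min}$ is supported on the single content $\gamma(\lambda)$.

Since $(f\otimes g)_{\min}=f_{\min}\otimes g_{\min}$, another application of (P) gives:

> **(Q)** If $\lambda$ and $\mu$ survive and $\gamma(\lambda)+\gamma(\mu)=\gamma(\nu)$ with $\nu\vdash d$, then $\nu$ survives and $M^\nu\subseteq(M^\lambda\cdot M^\mu)H_d$.

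**Proof of Theorem A(c).** We may assume that $k$ is a field. Let $\lambda$ be an even hook. Let $\lambda^+$ consist of its rows longer than $2n$, and let $\lambda^-$ consist of the remaining rows.

Then $\lambda^+$ has at most $m$ rows, so it survives for $(m,0)$. Likewise $\lambda^-$ survives for $(0,n)$. Both therefore survive for the larger alphabet $(m,n)$. For this alphabet we have $\gamma(\lambda)=\gamma(\lambda^+)+\gamma(\lambda^-)$, so $\lambda$ survives by (Q).

Thus $\dim R_k(M_{d,k})\ge|\mathcal S_d|$, and Proposition 3 gives $(*)$. ∎

**Proof of Theorem B(c).** The idempotent $z_\rho$ is defined over $\mathcal A[\,[a]^{-1}:a\ge1]$, because its Schur element is a product of quantum integers and a power of $q$. Put $\Phi=c_{(m+1)(n+1)}z_\rho$. Since $\rho$ is not a hook, $R(\Phi)=0$ over $\mathbb Q(q)$, and hence over $k$.

By Theorem A(c), the kernel in $M_{d,k}$ is a direct summand whose formation commutes with base change. By Nakayama's lemma, we may therefore assume that $k$ is a field.

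The kernel is then the sum of the $M^\nu$ with $\nu$ even and $\nu\supseteq\rho$. By Lemma 4, $\Phi$ generates $M^\rho$. Given such a $\nu$, put
$$\alpha=(\nu_i-2n-2)_{i\le m+1},\qquad\mu=(\nu_{m+2},\nu_{m+3},\dots).$$
For the alphabet $(d,0)$, contents record row lengths. So (Q) shows that $M^{\rho+\alpha}$ lies in the Hecke module generated by $M^\rho\cdot M^\alpha$. For the alphabet $(0,d)$, contents record column lengths. So (Q) gives $M^\nu\subseteq(M^{\rho+\alpha}\cdot M^\mu)H_d$.

These inclusions are independent of the alphabet, by Lemma 4. Hence $M^\nu$ lies in the submodule generated by $\Phi$. ∎

## 7. The case $\mathfrak{osp}(1|2n)$

We now prove Theorem A(b). Let $m=1$, and let $k$ be a field with $[2n+1]!!\ne0$. At a root of unity, $R_k(\pi_r)$ can vanish. We divide by the vanishing factor and show that the quotient is still a combination of diagrams.

A word of length $2r$ with no repeated fermionic letter has $\gamma_1\ge2r-2n$. So, by Lemma 6,
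$$\omega_r=R(\pi_r)/[2r-2n-1]!!$$
is an $\mathcal A$-valued functional. It takes a unit value on the weakly increasing word consisting of the $\min(2r,2n)$ smallest fermionic letters followed by $1$'s. Its value on $v_1^{\otimes2r}$ is, up to a unit,
$$N_r=\prod_{i=1}^{\min(r,n)}[2r-2i+1].$$

**Lemma 9.** Let $a,b\ge1$ and $r=a+b\ge2n$. Then there is $h\in H_{2r}$, defined over $\mathcal A$, such that
$$(\omega_a\otimes\omega_b)\,h\doteq N_aN_b\,[2n]!!\;\omega_r .$$

*Proof.* The Jucys–Murphy elements $L_j=T_{j-1}\cdots T_1T_1\cdots T_{j-1}$ are congruent to $1$ modulo $q-q^{-1}$. So the central element
$$\xi=\sum_{j=1}^{2r}\frac{L_j-1}{q-q^{-1}}$$
is defined over $\mathcal A$. It acts on $S^\lambda$ by $\sum q^{c}[c]$, where $c$ runs over the numbers (column index minus row index) of the boxes of $\lambda$ [Ma]. Let $\xi_j$ be its value for $\lambda=(2r-j,j)$. Summing a geometric series gives
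$$\xi_0-\xi_j\doteq[j][2r-j+1].$$

Put $h=\prod_{i=1}^n(\xi-\xi_{2i})$, and work over $\mathbb Q(q)$. The functional $\omega_a\otimes\omega_b$ lies in the image of $R$, so by §6 its components have even hook shapes. It is $q$-symmetric in each of two blocks, so these shapes have at most two rows. They are therefore among the shapes $(2r-2i,2i)$ with $0\le i\le n$.

Multiplication by $h$ kills every component except that of shape $(2r)$. Since $\pi_r$ spans $M^{(2r)}$, we get $(\omega_a\otimes\omega_b)h=s\,\omega_r$ for a scalar $s$.

Evaluate on $v_1^{\otimes2r}$, where $\xi$ acts by $\xi_0$. This gives
$$sN_r\doteq N_aN_b\prod_{i=1}^n[2i][2r-2i+1]=N_aN_b\,[2n]!!\,N_r .$$
Cancel $N_r$ in $\mathbb Q(q)$. ∎

**Proposition 10.** The specialization of $\omega_r$ to $k$ lies in $R_k(M_{2r,k})$ for every $r\geq1$.

*Proof.* We use induction on $r$. For $r\le n$ we have $\omega_r=R(\pi_r)$. For $r>n$, the definition of $\pi_r$ gives
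$$[2r-2n-1]\,\omega_r=(\omega_{r-1}\otimes\beta)\,x'_r .$$
So we may assume that $[2r-2n-1]=0$ in $k$.

Let $e$ be the least positive integer with $[e]=0$, so that $[j]=0$ exactly when $e\mid j$. Then $e$ divides $2r-2n-1$, so it is odd. The hypothesis $[2n+1]!!\ne0$ forces $e\ge2n+3$. Hence $r\ge2n+2$ and $[2n]!!\ne0$.

The integers $a=1,\dots,2n+1$ are distinct modulo $e$. Since $e$ is odd, $N_a$ vanishes for at most $n$ of them, and so does $N_{r-a}$. Thus $N_aN_{r-a}\ne0$ for some such $a$. Lemma 9 with $b=r-a$ completes the induction. ∎

**Proof of Theorem A(b).** Let $\lambda$ be an even hook. By Proposition 10, the functional $\omega_{\lambda_1/2}\otimes\omega_{\lambda_2/2}\otimes\cdots$ lies in the image of $R_k$.

In its support, no fermionic letter is repeated within a block. The height is smallest exactly when each block has the content of the corresponding row of the filling in §3. Among those words, the row-reading word is the unique one with fewest inversions, and its value is a unit. So it is the leading word, and Lemma 7 gives $(*)$. ∎

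## 8. Proof of Theorem C

The space $\operatorname{Hom}_{\mathbf U}(V_k^X,V_k^Y)$ is cut out by linear equations with coefficients in $\mathcal A$. So its dimension is at least the corresponding dimension over $\mathbb Q(q)$.

Suppose the total length of $X$ and $Y$ is $2r$, with $r<(m+1)(n+1)$. By Theorem A(c), the dimension over $\mathbb Q(q)$ equals $\dim\mathcal{DS}_k(X,Y)$. Hence any nonzero element of $\ker R_k$ in this range shows that $R_k$ is not full.

The elements $x_r,y_r\in\operatorname{End}_{\mathcal{DS}_k}(\uparrow^r)$ are nonzero. Indeed, they act nontrivially on a word with distinct letters in the alphabet $(m+2r,n+r)$. Also $\pi_r\ne0$ in $M_{2r,k}$, because it takes a unit value for the alphabet $(0,r)$.

(i) Take $r=m+2n(e-1)+1$. Every word of length $r$ either repeats a bosonic letter or contains some fermionic letter at least $e$ times. Sorting $w$ changes $y_rv_w$ only by a unit. Over $\mathcal A$, the vector $y_rv_w$ is therefore zero in the first case and divisible by $[e]!$ in the second. So $R_k(y_r)=0$. The hypothesis gives $r<(m+1)(n+1)$.

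(ii) Exchanging the roles of the two kinds of letters gives $R_k(x_r)=0$ for $r=(e-1)m+2n+1$. The inequality $r<(m+1)(n+1)$ is equivalent to $(e-2)m<(m-1)n$.

(iii) Take $2r=(e-1)m+2n+2$. A balanced word of length $2r$ with no repeated fermionic letter has $\gamma_i\ge e+1$ for some $i>0$. So $R_k(\pi_r)=0$ by Lemma 6. The hypothesis again gives $r<(m+1)(n+1)$.

The two equivalences in Theorem C now follow from Theorem A(c) and A(b). ∎

For example, if $[3]=0$, then fullness for $\mathfrak{osp}(1|2)$ already fails on $\operatorname{End}(V^{\otimes3})$.

## 9. Proof of Corollary D

All $[a]$ with $a\geq1$ are nonzero, so $(*)$ holds. Let $f$ commute with the specialized generators. It commutes with the black $K_j$, so it preserves parity.

Expanding the coproduct of the $q$-commutators $G_i$ shows that $\Delta(B_i)-B_i\otimes K_i^{-1}$ is a sum of terms $u\otimes u'$. In each term, $u$ is a monomial in the black generators and $u'$ preserves $V_{\mathcal A}^\pm$. Hence $f\otimes1$ also commutes with the generators. By (1), we may assume that $f$ is a functional on $V_k^{\otimes d}$.

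We claim that $f$ is supported on balanced words. Invariance under the black $K_j$ gives $\gamma_j=\gamma_{j+1}$ for black $j$, because $q$ is not a root of unity.

For $i>0$ we have $\Delta B_i=B_i\otimes K_i^{-1}+1\otimes B_i$, and the matrix
$$\begin{pmatrix}q^{-1}[s]&1\\1&q[s]\end{pmatrix}$$
has eigenvalues $[s\pm1]$. By induction on $d$, on the span of the words with $\gamma_i+\gamma_{i+1}$ odd, every eigenvalue of $B_i$ has the form $[s]$ with $s$ odd. So $B_i$ is invertible on that span, and $fB_i=0$ forces $f$ to vanish there. If $m>0$, invariance under $\sigma$ forces $\gamma_m$ to be even. This proves the claim.

The proof of Proposition 3 now applies, with $B_i^a/[a]!$ and $F_j^{(a)}$ in place of the elements of (I3). So such functionals are determined by their values on the words $w(t)$ for $t\in\mathcal S_d$. By $(*)$, $f$ lies in the image of $R_k$. ∎
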